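\documentclass[12pt]{amsart}

\usepackage{amsmath, amsthm, amssymb, enumitem}
\usepackage[margin=1.1in]{geometry}
\usepackage[parfill]{parskip}
\usepackage[colorlinks,citecolor=cyan,linkcolor=magenta]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\HH}{\mathbb{H}^2}
\newcommand{\C}{\mathcal{C}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\hD}{\widehat{\Delta}}
\newcommand{\full}{\overset{\leftrightarrow}{c}}

\begin{document}

\title{Empty rectangles, balanced vectors, and geodesic flows}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Tsang constructed explicit veering branched surfaces for geodesic flows, on Montesinos link complements and on complements of full lifts of certain filling curves. We give a short proof of this result which uses no surgery and applies to every filling collection of geodesics on every closed orientable hyperbolic orbifold. A point of the dual triangulation is a probability measure on at most four geodesics, and its position in the unit tangent bundle is the solution of three moment equations. In Tsang's two families we list all the tetrahedra. An appendix gives a short proof of his characterization of no perfect fits.
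\end{abstract}

\maketitle

\section{Introduction} \label{sec:intro}

The first veering triangulations were those found by Agol \cite{Ago11} on pseudo-Anosov mapping tori. Gu\'eritaud \cite{Gue16} described them using maximal rectangles, and Agol and Gu\'eritaud extended that description to pseudo-Anosov flows with no perfect fits relative to a finite set of closed orbits; see \cite[Section 4]{LMT23}. The result is a finite combinatorial model of the flow.

The main result of Tsang's paper \cite{Tsa23} makes this model explicit for two families of geodesic flows. We state it as the next two theorems. They are Constructions 1.1 and 1.2 of that paper, and contain its Theorems 5.1 and 6.1. Here $\full$ denotes the set of unit vectors tangent to the geodesic representative of $c$.

\begin{thm}[Tsang] \label{thm:genus0}
Let $\Sigma=S^2(p_1,\dots,p_n)$ have negative Euler characteristic, and let $c$ be a simple closed curve visiting the cone points in order. Then $T^1\Sigma \setminus \full$ has an explicit veering branched surface, dual to a veering triangulation that corresponds to the geodesic flow. Both descend to the complement of the Montesinos link $M(\frac{1}{p_1}+1,\frac{1}{p_2}-1,\dots,\frac{1}{p_n}-1)$.
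\end{thm}

\begin{thm}[Tsang] \label{thm:surface}
Let $\Sigma$ be a closed orientable surface with $\chi(\Sigma)<0$. Let $c$ be a collection of pairwise nonparallel curves, without triple points, that cuts $\Sigma$ into polygons with at least four sides. Then $T^1\Sigma \setminus \full$ has an explicit veering branched surface, dual to a veering triangulation that corresponds to the geodesic flow.
\end{thm}

Tsang's proof develops a surgery theory for branched surfaces. He builds initial branched surfaces from three Euclidean grids and from a movie of train tracks, and changes the orders of the cone points by simultaneous equivariant surgeries. A hyperbolicity theorem then shows that the results are veering. The dual triangulations themselves are not computed.

We replace all of this by one formula. Let $\Gamma$ be a cocompact discrete group of isometries of $\HH$, and let $\C$ be a finite union of $\Gamma$-orbits of oriented axes of hyperbolic elements. If $\Gamma$ contains reflections, we require $\C$ to contain their mirrors with both orientations. Let $X$ be $T^1\HH$ with the flow lines over the elements of $\C$ removed. We say that $\C$ \emph{fills positively} if every oriented geodesic of $\HH$ is crossed from left to right by an element of $\C$. The full lift of any filling collection has this property.

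The elements of $\C$ are the vertices of a simplicial complex $\hD$, the complex of empty rectangles (Definition \ref{defn:complex}). We regard a point of $\hD$ as a probability measure $\mu$ on the vertices of a simplex. A unit vector $v$ determines standard coordinates $(x_v,y_v)$ on the space of geodesics (Section \ref{subsec:geod}). We send $\mu$ to the vector $v$ at which
\begin{equation} \label{eq:balance}
\int x_v \, d\mu = \int y_v \, d\mu = \int (x_v^2-y_v^2) \, d\mu = 0 .
\end{equation}

\begin{thm} \label{thm:main}
Suppose that $\C$ fills positively. Then \eqref{eq:balance} defines a $\Gamma$-equivariant homeomorphism from $\hD$ minus its vertices onto $X$. The quotient is a veering triangulation $\Delta$ of $X/\Gamma$, whose faces are transverse to the geodesic flow and whose dual spine is a veering branched surface.
\end{thm}

The proof takes up Sections \ref{sec:rect} and \ref{sec:balanced}. Beyond basic hyperbolic geometry it uses the Schwarz lemma and invariance of domain. It covers the arbitrary filling and oriented collections asked about in \cite[Section 7]{Tsa23}.

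In the two families above we then list the tetrahedra. In Theorem \ref{thm:surface}, for instance, there is one for each oriented diagonal of each complementary polygon. The lists recover Tsang's counts of tetrahedra and of red and blue edges. They also give explicit Markov partitions, as in \cite[Construction 1.3]{Tsa23}.

Let us say what is borrowed. The complex $\hD$ is that of Agol and Gu\'eritaud, and the local combinatorics in Section \ref{sec:rect} are standard; compare \cite{LMT23} and \cite{SS24}, and see \cite{Fel06} for empty rectangles in finite point sets. The substantial part of the general theory is to identify this abstract complex with the drilled manifold and to make it transverse to the flow. That is done in \cite[Sections 4 and 5]{LMT23} and refined in \cite{Tsa26}. Existence alone also follows, as Tsang observes, from the Birkhoff sections of Cossarini and Dehornoy \cite{CD} together with \cite{Ago11}. We use none of these results. Our contribution is that \eqref{eq:balance} gives the identification and the transversality at once.

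The formula is modelled on the lifting of Delaunay triangulations to the paraboloid $z=x^2+y^2$ \cite{ES86}, with a saddle in place of the paraboloid. For two points in a flat plane it reduces to the known rule that places a segment of slope $m$ at height $\frac12\log|m|$, called the canonical lift in \cite{Tsa26}. To solve the first two equations we use Laguerre's centre of mass relative to a point \cite[Part V, Chapter 2]{PS76}.

The paper is organized as follows. Section \ref{sec:background} collects definitions. Section \ref{sec:rect} describes $\hD$, and Section \ref{sec:balanced} proves Theorem \ref{thm:main}. Sections \ref{sec:polygons} and \ref{sec:triangles} contain the lists of tetrahedra, and Section \ref{sec:questions} some questions. Appendix \ref{sec:npf} shows that filling positively is equivalent to having no perfect fits, and reproves \cite[Theorem A.2]{Tsa23}.

{\bf Notational conventions.}
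\begin{itemize}
\item $l^+$ and $l^-$ are the forward and backward endpoints of an oriented geodesic $l$, and $\bar l$ is its reverse.
\item As in \cite{Tsa23} and \cite{AT24}, flows run through a tetrahedron from top to bottom.
\end{itemize}

\section{Background} \label{sec:background}

\subsection{Veering triangulations and branched surfaces}

Consider a finite ideal triangulation of an oriented $3$-manifold $M$ with torus ends. In each tetrahedron, choose two opposite edges and call them \emph{top} and \emph{bottom}. The faces containing them are the top and bottom faces, and the other four edges are the side edges. Colour each edge of the triangulation red or blue. The result is a \emph{veering triangulation} if:
\begin{itemize}
\item each face is a top face on one side and a bottom face on the other;
\item each edge occurs exactly once as a top edge and exactly once as a bottom edge;
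\item in each tetrahedron seen from above, the side edges read red, blue, red, blue counterclockwise from an end of the top edge.
\end{itemize}
The first two conditions give a transverse taut structure, with angle $\pi$ at top and bottom edges.

Following \cite[Definition 3.1]{Tsa23}, a branched surface in $M$ with oriented branch curves is \emph{veering} if:
\begin{enumerate}[label=(\roman*)]
\item its sectors are discs;
\item each complementary region is $T^2\times[0,\infty)$, with a nonempty family of parallel essential cusp circles on its boundary;
\item at a triple point, each branch curve crosses the other from the side with more sheets to the side with fewer.
\end{enumerate}
Tsang also allows cusped solid tori in (ii); these appear when the ends are filled.

\subsection{Geodesic flows} \label{subsec:geod}

Let $\phi_t$ be the geodesic flow on $T^1\HH$. Its orbit space is the space $\OO$ of oriented geodesics $l=(l^+,l^-)$. We write $\gamma_v\in\OO$ for the geodesic of $v$.

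Let $z_v$ be the orientation preserving identification of $\HH$ with the upper half-plane that takes $v$ to the upward vector at $i$. Set
\[
x_v(l)=1/z_v(l^+), \qquad y_v(l)=z_v(l^-).
\]
These are coordinates on $\OO$, wherever finite, with origin $\gamma_v$. They satisfy
\begin{equation} \label{eq:scale}
(x_{\phi_t v},y_{\phi_t v})=(e^{t}x_v,e^{-t}y_v), \qquad (x_{gv},y_{gv})\circ g=\pm(x_v,y_v)
\end{equation}
for every isometry $g$.

Let $\Gamma$, $\C$ and $X$ be as in the introduction. We use two standard facts about discrete groups: a compact subset of $\HH$ meets only finitely many elements of $\C$, and two axes with a common endpoint agree up to orientation. So $\C$ is closed and discrete in $\OO$, and distinct elements of $\C$ have distinct forward endpoints and distinct backward endpoints.

The only nontrivial isometry fixing $v$ is the reflection in $\gamma_v$. Hence $\Gamma$ acts freely and properly on the connected manifold $X$. We put $M=X/\Gamma$.

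\begin{lemma} \label{lem:K}
Suppose that $\C$ fills positively. There is $K>1$ such that, in every upper half-plane model, some element of $\C$ runs from $(-K,-1)$ to $(1,K)$ and another runs from $(1,K)$ to $(-K,-1)$. In particular, if $I,J\subset\partial\HH$ are disjoint open arcs with a common endpoint, then $I\times J$ meets $\C$.
\end{lemma}

\begin{proof}
Let $U_k$ be the set of $v$ such that $z_v(l^+)$ and $-z_v(l^-)$ lie in $(1/k,k)$ for some $l\in\C$. These sets are open, increase with $k$, and cover $T^1\HH$. They are invariant under the orientation preserving subgroup of $\Gamma$, which acts cocompactly. So some $U_k$ is everything. Rescaling gives the first element with $K=k^2$, and the change of model $z\mapsto -K/z$ gives the second. For the last statement, put the common endpoint at $0$ and rescale.
\end{proof}

\subsection{Montesinos links} \label{subsec:montesinos}

If $S^2(p_1,\dots,p_n)$ has negative Euler characteristic, it is the double of a compact hyperbolic polygon $Q$ with angles $\pi/p_1,\dots,\pi/p_n$, and we may take $c=\partial Q$. Let $\Gamma_Q$ be the reflection group of $Q$, and let $\C$ be the set of its mirrors with both orientations. The quotient of $X$ by the orientation preserving subgroup $\Gamma_Q^+$ is $T^1S^2(p_1,\dots,p_n)\setminus\full$.

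By the classical description of Seifert spaces as double branched covers \cite{Mon73}, the quotient $X/\Gamma_Q$ is the complement in $S^3$ of $M(\frac{1}{p_1}+1,\frac{1}{p_2}-1,\dots,\frac{1}{p_n}-1)$. The notation is that of \cite[Section 2.4]{Tsa23}. We need this fact only to name the manifold.

\section{Empty rectangles} \label{sec:rect}

From here until the appendix, $\C$ fills positively.

A \emph{rectangle} is a subset $I\times J$ of $\OO$, where $I$ and $J$ are disjoint closed arcs of $\partial\HH$, possibly single points. It is \emph{empty} if its interior misses $\C$. Order $I$ and $J$ from left to right, as seen when travelling from $J$ to $I$. The \emph{west}, \emph{east}, \emph{south} and \emph{north} sides are given by $l^+=\min I$, $l^+=\max I$, $l^-=\min J$ and $l^-=\max J$. If $\gamma_v$ lies in the rectangle, then $(x_v,y_v)$ identifies it with a Euclidean rectangle whose sides have these names in the usual sense. Two geodesics of a rectangle cross exactly when their forward and backward endpoints come in opposite orders.

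\begin{defn} \label{defn:complex}
The simplices of $\hD$ are the nonempty subsets of $\C$ that lie in an empty rectangle. The \emph{box} of a simplex is the smallest rectangle containing it.
\end{defn}

Each side of a box contains a vertex of the simplex, and no side contains two elements of $\C$. So a box contains no elements of $\C$ besides the vertices, and there are at most four of these. The vertices of an edge are opposite corners of its box. A face has one vertex at a corner and one in the interior of each of the two remaining sides. A tetrahedron has one vertex in the interior of each side. We label these $W,E,S,N$ accordingly, and declare $WE$ the top edge and $SN$ the bottom edge.

\begin{lemma} \label{lem:rect}
\leavevmode
\begin{enumerate}[label=(\alph*)]
\item Each empty rectangle with nonempty interior lies in the box of a tetrahedron.
\item Each edge is the top edge of exactly one tetrahedron and the bottom edge of exactly one.
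\item Each face lies in exactly two tetrahedra. Its corner vertex is labelled $W$ or $E$ in one of them and $S$ or $N$ in the other. Its other two vertices have the same labels in both.
\item There are finitely many $\Gamma$-orbits of tetrahedra.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose that a side of an empty rectangle $I\times J$ has no element of $\C$ in its interior. Push that side outwards. By Lemma \ref{lem:K}, its interior hits $\C$ before $I$ and $J$ touch. By discreteness there is a first such moment. This is the only position in which the rectangle is empty and the interior of the side meets $\C$.

For (a), treat the four sides in turn. For (b), a tetrahedron with a given top edge has the same arc $I$ as that edge, so its box is obtained by pushing the north and south sides. Bottom edges are symmetric.

For (c), the label of a vertex of the face in any tetrahedron must name a side of the box of the face on which that vertex lies. So the only choice is which of its two sides the corner vertex keeps. The other side is then pushed.

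For (d), suppose that the two geodesics of an edge are disjoint, at distance $d$. Take them to be $|z|=1$ and $|z|=e^d$. Since they lie in a rectangle, they run in the same direction, and Lemma \ref{lem:K} gives $e^d<K$. There are finitely many orbits of pairs in $\C$ that cross or lie within distance $\log K$. So there are finitely many orbits of edges, and we conclude by (b).
\end{proof}

\section{Balanced vectors} \label{sec:balanced}

Let $Y$ be $\hD$ minus its vertices. A point of $Y$ is a probability measure $\mu$ on $\C$ whose support is an edge, a face or a tetrahedron.

\begin{defn}
A vector $v\in T^1\HH$ \emph{balances} $\mu$ if $\gamma_v$ lies in the box of the support of $\mu$ and \eqref{eq:balance} holds.
\end{defn}

\subsection{The homeomorphism}

\begin{lemma} \label{lem:exists}
Each $\mu\in Y$ is balanced by exactly one vector $F(\mu)$. The map $F\colon Y\to X$ is continuous and equivariant. For each closed tetrahedron $T$, the set $F(T\cap Y)$ is relatively compact in $T^1\HH$, and $F\colon T\cap Y\to X$ is proper.
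\end{lemma}

\begin{proof}
Let $T$ have box $I\times J$, and let $\mu=\sum\mu_l\delta_l$ be any point of $T$. By \eqref{eq:scale}, the first two equations of \eqref{eq:balance} depend only on $\gamma_v$. We first show that they have exactly one solution $\gamma(\mu)\in I\times J$.

View $\partial\HH$ as a circle in the Riemann sphere. Let $D_I$ and $D_J$ be the disjoint closed round discs that meet it orthogonally in $I$ and $J$. For $z\notin D_I$, let $m^+(z)$ be the $\mu$-centre of mass of the points $l^+$, computed in a M\"obius coordinate that sends $z$ to $\infty$. That is,
\[
\frac{1}{m^+(z)-z}=\sum_l\frac{\mu_l}{l^+-z}.
\]
The map $m^+$ is holomorphic. It takes values in $D_I$, since $D_I$ is convex in that coordinate, and it maps $J$ into $I$. Define $m^-$ outside $D_J$ in the same way, using the points $l^-$. The two equations say that
\[
\gamma^+=m^+(\gamma^-), \qquad \gamma^-=m^-(\gamma^+).
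\]
Now $m^-\circ m^+$ maps the interval $J$ to itself, so it has a fixed point there. It is also a holomorphic self-map of the open disc complementary to $D_I$, and it is not the identity. By the Schwarz lemma, the fixed point is unique.

The function $\gamma\colon T\to I\times J$ has closed graph and compact target, so it is continuous. At a vertex, $\gamma(\delta_l)=l$. If $\mu$ is not a vertex, then $\gamma(\mu)$ is the mean of $\mu$ in its own coordinates, so it is interior to the box of the support. Hence $\gamma(\mu)\notin\C$, and $\gamma(\mu)$ does not depend on the choice of $T$.

Choose a continuous section $s\colon\OO\to T^1\HH$, and let $x,y$ be the coordinates of $s(\gamma(\mu))$. By \eqref{eq:scale}, the vector $\phi_t s(\gamma(\mu))$ solves the third equation exactly when
\begin{equation} \label{eq:time}
e^{4t}=\frac{\int y^2\,d\mu}{\int x^2\,d\mu}
=\frac{\sum_{l,m}\mu_l\mu_m\,(y(l)-y(m))^2}{\sum_{l,m}\mu_l\mu_m\,(x(l)-x(m))^2}.
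\end{equation}
The second equality holds because the means vanish. This determines $t$ continuously on $T\cap Y$, and so defines $F$. Equivariance follows from \eqref{eq:scale}.

The ratio in \eqref{eq:time} lies between the least and greatest squared slopes of the six edges of $T$. These are positive continuous functions on the compact set $I\times J$, so $t$ is bounded. Finally, if $\mu$ tends to a vertex $l$ then $\gamma(\mu)\to l$, so $F(\mu)$ leaves every compact subset of $X$.
\end{proof}

The next lemma is the reason for choosing the function $x^2-y^2$.

\begin{lemma} \label{lem:injective}
$F$ is injective.
\end{lemma}

\begin{proof}
Suppose that $v$ balances two different measures, and work in the coordinates $(x,y)=(x_v,y_v)$. Subtract the common part of the measures and renormalize. This gives probability measures $\mu,\mu'$, supported on disjoint simplices, that agree on
\[
V=\operatorname{span}\{1,\ x,\ y,\ x^2-y^2\}.
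\]
Let $R=I\times J$ and $R'=I'\times J'$ be the boxes of their supports, viewed as Euclidean rectangles. Then $\mu$ is supported in $R\setminus R'$ and $\mu'$ in $R'\setminus R$. Their common mean lies in $R\cap R'$. So neither is a point mass, and the mean is interior to both boxes. Write $R\cap R'=[a,b]\times[c,d]$, where $a<b$ and $c<d$. To reach a contradiction, we find $h\in V$ that is positive on $R\setminus R'$ and negative on $R'\setminus R$.

Suppose that $I'\subset I$. The north and south sides of $R'$ contain vertices, which lie outside $R$. So the endpoints of $J'$ lie outside $J$, and therefore $J\subset J'$. The two boxes form a cross, and we take
\[
h=(x-a)(x-b)-(y-c)(y-d).
\]
The cases $I\subset I'$, $J\subset J'$ and $J'\subset J$ are symmetric.

Otherwise the boxes overlap in a corner. After reflecting the axes, $R$ has southwest corner $(a,c)$ and $R'$ has northeast corner $(b,d)$. We take
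\[
h=\frac{x-a}{b-a}+\frac{y-c}{d-c}-1. \qedhere
\]
\end{proof}

\begin{prop} \label{prop:homeo}
$F\colon Y\to X$ is a homeomorphism.
\end{prop}

\begin{proof}
By Lemma \ref{lem:rect}(a), $Y$ is nonempty and covered by tetrahedra. Their images are relatively compact in $T^1\HH$ and fall into finitely many orbits of a proper action. So they form a locally finite family. As $F$ is proper on each tetrahedron, it is a closed map.

Local finiteness also shows that the link of an edge is a finite graph. By Lemma \ref{lem:rect}(c) this graph is $2$-valent, so it contains a cycle. It follows that every point of $Y$ lies in a subset homeomorphic to $\mathbb{R}^3$: an open tetrahedron, or two of them with their common open face, or an open edge with a cycle of open faces and tetrahedra around it. By invariance of domain, $F(Y)$ is open.

Since $X$ is connected, $F(Y)=X$. A closed continuous bijection is a homeomorphism.
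\end{proof}

\subsection{The veering structure}

An element of $\Gamma$ that preserves a simplex of positive dimension fixes its barycentre, and so is trivial. Thus $F$ induces a finite ideal triangulation $\Delta$ of $M$. Colour an edge red if its two geodesics cross, and blue otherwise.

\begin{prop} \label{prop:veering}
$\Delta$ is veering. Its open faces are smooth and transverse to the geodesic flow, which enters each tetrahedron through the top faces and leaves through the bottom faces.
\end{prop}

\begin{proof}
The first two conditions in the definition follow from Lemma \ref{lem:rect}(c) and (b). In every tetrahedron, $WS$ and $EN$ are red while $WN$ and $ES$ are blue.

Orient each tetrahedron by the ordering $(W,E,S,N)$. Consider the two tetrahedra on a face, and match up their two vertices outside the face. By Lemma \ref{lem:rect}(c), the two orderings then differ by a transposition. So the orientations fit together. An element of $\Gamma$ either preserves all labels or makes both exchanges $W\leftrightarrow E$ and $S\leftrightarrow N$, so all this structure descends to $M$. Every tetrahedron is now an oriented copy of one model with alternately coloured side edges. Hence the third condition holds for one orientation of $M$. For the other orientation, exchange the colours.

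Fix a tetrahedron $T$, a geodesic $\gamma$ in its box, and the coordinates $(x,y)$ of a vector on $\gamma$. The vertices of $T$ form a strictly convex quadrilateral with diagonals $WE$ and $SN$. Let $\nu_0$ and $\nu_1$ be the probability measures on $\{W,E\}$ and on $\{S,N\}$ whose mean is the crossing point of the diagonals. Since $x(S),x(N)$ lie strictly between $x(W),x(E)$, convexity gives $\int x^2\,d\nu_1<\int x^2\,d\nu_0$. Likewise $\int y^2\,d\nu_1>\int y^2\,d\nu_0$.

The points of $T$ over $\gamma$ are the measures of mean zero. If there are any, they form a segment in the direction $\nu_1-\nu_0$, running from a top face to a bottom face. By the two inequalities, the time $t$ in \eqref{eq:time} increases along it.

Finally, a point of an open face is recovered from $\gamma$ as the barycentric coordinates of the origin in a triangle, and these vary smoothly with $\gamma$. So the face is the image of a smooth local section of $T^1\HH\to\OO$.
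\end{proof}

\subsection{The dual branched surface}

Let $B\subset M$ be the dual spine of $\Delta$. It is the image under $F$ of the measures whose largest mass is attained at least twice. It has a sector for each edge, a branch arc through each face, and a triple point in each tetrahedron. We smooth it by the following rule. If the vertices of a face are $l_1,l_2,l_3$ in the order of their backward endpoints, then the sectors $l_1l_2$ and $l_2l_3$ merge into $l_1l_3$. The cusp thus lies in the complementary region of $l_2$. This is the unstable branched surface of $\Delta$ in the terminology of \cite{AT24}.

\begin{prop} \label{prop:branched}
With its branch curves oriented from top to bottom, $B$ is a veering branched surface. In $X$, the complementary region around the flow line over each $l\in\C$ has exactly two cusp curves, and both are lines invariant under a translation along $l$.
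\end{prop}

\begin{proof}
The sectors are dual to edges, so they are discs.

List the vertices of a tetrahedron as $S,l,m,N$ in the order of their backward endpoints, so that $\{l,m\}=\{W,E\}$. The three sheets $Sl$, $lm$, $mN$ merge into $SN$ in the two possible orders. This is the standard model of a triple point. The branch curve with cusp in the region of $l$ runs from the top face $Slm$ to the bottom face $SlN$. So it runs from the side where $lm$ and $mN$ are separate to the side where they have merged. The other curve is symmetric. This proves (iii).

The complementary regions of a dual spine are product neighbourhoods of the ends. The cusp curves in the region of $l$ pass through exactly those tetrahedra in which $l$ is $W$ or $E$. To prove (ii) and the last statement, it is enough by symmetry to show that the tetrahedra with $W=l$ lie along a single line.

Such tetrahedra exist by Lemma \ref{lem:rect}(a), applied to a small rectangle with $l$ interior to its west side. Each is determined by its vertex $E$. Order them by the position of $E^+$ on the arc from $l^+$ to $l^-$ to the right of $l$. They form finitely many orbits under a translation along $l$, so they are ordered like $\mathbb{Z}$.

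The cusp curve leaves $T=(l,E,S,N)$ through the face $lSN$. It enters the tetrahedron $T'$ whose east vertex $E'$ is whichever of $S,N$ has the larger forward endpoint. Suppose that another tetrahedron, with east vertex $E''$, lay strictly between $T'$ and $T$ in our order. The box of $lE''$ contains neither $S$ nor $N$, so the backward endpoint of $E''$ lies between $S^-$ and $N^-$. Then $E''$ is interior to the box of $T$, which is impossible. So the cusp curve visits all these tetrahedra in turn.
\end{proof}

Propositions \ref{prop:homeo}, \ref{prop:veering} and \ref{prop:branched} prove Theorem \ref{thm:main}.

\subsection{Correspondence with the flow}

By Lemma \ref{lem:rect}(a), the tetrahedra of $\hD$ are the maximal empty rectangles. So $\Delta$ is by definition the Agol--Gu\'eritaud triangulation of the geodesic flow relative to $\C$. In \cite{Tsa23} the correspondence is expressed in the other direction, from triangulation to flow. That version follows from the same two published theorems that are used there.

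The \emph{flow graph} of $\Delta$ has a vertex for each edge of $\Delta$. In the notation of the last proof, each tetrahedron contributes arrows from $Sl$, $lm$ and $mN$ to $SN$. The \emph{reduced flow graph} is obtained by deleting the cycles that no arrow leaves, along with the arrows entering them.
\begin{itemize}
\item Fill the ends of a veering triangulation along slopes that each have intersection number at least $2$ with the union of the cusp circles. Then the closed manifold carries a pseudo-Anosov flow with a Markov partition encoded by the reduced flow graph \cite[Theorem 5.1 and Proposition 5.15]{AT24}.
\item Every pseudo-Anosov flow on the unit tangent bundle of a closed orientable hyperbolic orbifold is orbit equivalent to the geodesic flow \cite[Theorem 4.1]{BF13}, \cite{Bar95}.
\end{itemize}

\begin{cor} \label{cor:flow}
Suppose that $\Gamma$ preserves orientation, and let $\Sigma=\HH/\Gamma$. The flow on $T^1\Sigma$ built from $\Delta$ is orbit equivalent to the geodesic flow. The reduced flow graph of $\Delta$ encodes a Markov partition for it.
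\end{cor}

\begin{proof}
By Proposition \ref{prop:branched}, each meridian has intersection number $2$ with the cusp circles. Apply the two theorems.
\end{proof}

\section{Geodesic flows I: Surfaces, and spheres with four or more cone points} \label{sec:polygons}

It remains to list the tetrahedra in Tsang's families. Since $\hD$ is a simplicial complex, such a list also determines the gluings, the branched surface and the flow graph.

From now on $\C$ is closed under reversal, and its underlying \emph{lines} cut $\HH$ into compact convex polygons, the \emph{chambers}. Every geodesic crosses some line, so $\C$ fills positively. A \emph{node} is a point where lines cross, and its \emph{order} is the number of lines through it. Two elements of $\C$ through a node are \emph{consecutive} if their forward rays bound a corner of a chamber.

\subsection{Tetrahedra from pairs of nodes}

Let $u\ne w$ be nodes. Draw the geodesic through them as the horizontal diameter of the disc, with $u$ on the left. Orient upwards all lines that cross this diameter. Let $a_1,a_2,\dots$ be those through $u$ and $b_1,b_2,\dots$ those through $w$, numbered by increasing angle between the upper ray and the segment $uw$. Define the labelled quadruple
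\[
T_{uw}(i,j)=(W,E,S,N)=(a_{i+1},\,b_{j+1},\,a_i,\,b_j).
\]

\begin{lemma} \label{lem:criterion}
Every labelled tetrahedron is $T_{uw}(i,j)$ for exactly one choice of $u,w,i,j$. Conversely, $T_{uw}(i,j)$ is a labelled tetrahedron if and only if:
\begin{enumerate}
\item $W\cap N=\varnothing$ and $S\cap E=\varnothing$;
\item $WS$ and $EN$ are edges of $\hD$;
\item no element of $\C$ interior to $[W^+,E^+]\times[S^-,N^-]$ crosses the open segment $uw$.
\end{enumerate}
\end{lemma}

\begin{proof}
In a tetrahedron, $W$ and $S$ cross at a node $u$, and $E$ and $N$ cross at a node $w$. Both pairs are consecutive because their boxes are empty. Moreover $N$ lies to the right of $W$, and $E$ to the right of $S$. So $w$ is to the right of $W$ and $S$, and $u$ is to the left of $E$ and $N$. This gives the first statement and the necessity of (1)--(3).

Conversely, (1) says that the four geodesics lie on the correct sides of the rectangle in (3). Let $m\in\C$ be interior to this rectangle. Then $m$ crosses the diameter upwards, and by (3) it does so outside the open segment $uw$. Say it crosses at $u$ or to the left of $u$. Then $m$ is not entirely to the right of $S$ or of $W$, so $m^+<S^+$ and $m^-<W^-$. Thus $m$ is interior to the box of $WS$, contrary to (2).
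\end{proof}

We test (2) as follows. Suppose that two consecutive geodesics meet at angle $\alpha$ and do not form an edge. An element of $\C$ interior to their box crosses both and misses the node. So three lines bound a triangle that has angle $\pi-\alpha$ at the node.

\begin{prop} \label{prop:polygons}
Suppose that no chamber is a triangle. Then the tetrahedra are all the quadruples $T_{uw}(i,j)$ for which $u$ and $w$ are distinct corners of a common chamber. The red edges are all the consecutive pairs.
\end{prop}

\begin{proof}
A line entering a triangle cuts off a smaller triangle. So by local finiteness no three lines bound a triangle. Hence every consecutive pair is an edge, and (2) holds.

Let $m\in\C$ cross the diameter upwards to the right of $u$. It cannot cross both $W$ and $S$, so $m^+>W^+$ and $m^->S^-$. Likewise, if $m$ crosses to the left of $w$, then $m^+<E^+$ and $m^-<N^-$. Applying this to the four geodesics themselves gives (1). It also shows that (3) holds exactly when no line crosses the open segment $uw$. That means that $u$ and $w$ lie in a common chamber.
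\end{proof}

\subsection{Surfaces}

\begin{proof}[Proof of Theorem \ref{thm:surface}]
We first check that straightening $c$ in a hyperbolic metric does not change its pattern. Make each complementary polygon regular and right-angled, with unit sides and constant curvature $\le0$. By Gauss--Bonnet, no disc in the universal cover is bounded by three or fewer arcs of lifts of $c$. So the lifts are embedded lines, two of them meet at most once, and no three cross pairwise.

Lifts with a common ideal endpoint share both endpoints and are preserved by a common translation, so they are disjoint. The stabilizer of the two endpoints preserves the left-to-right order of these finitely many lifts, so it preserves each one. As no two curves of $c$ are parallel, there is only one such lift.

Hence two lifts cross exactly when their endpoints are linked, and the same is true of their straightenings. In either family, the lines crossing a given line are pairwise disjoint, so the order of the crossings is determined by the endpoints. The two patterns therefore agree.

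Now apply Theorem \ref{thm:main}, Corollary \ref{cor:flow} and Proposition \ref{prop:polygons}. All nodes have order $2$. So sides of chambers contribute no tetrahedra, and each oriented diagonal contributes one. If the sides of a chamber lie on $l_1,\dots,l_n$, oriented counterclockwise, its $n(n-3)$ tetrahedra are
\[
\{l_i,\ l_{i+1},\ \bar l_j,\ \bar l_{j+1}\}, \qquad j\not\equiv i-1,\,i,\,i+1 \pmod n. \qedhere
\]
\end{proof}

\subsection{Spheres with $n\ge4$ cone points}

\begin{proof}[Proof of Theorem \ref{thm:genus0} for $n\ge4$]
Take $\C$ as in Section \ref{subsec:montesinos}. The complex $\hD$ and the map $F$ depend only on $\C$. So Theorem \ref{thm:main}, applied to $\Gamma_Q^+$ and to $\Gamma_Q$, gives the triangulation, the branched surface, and their quotients in the link complement. Corollary \ref{cor:flow} applies to $\Gamma_Q^+$. So far $n$ is arbitrary. For $n\ge4$, Proposition \ref{prop:polygons} lists the tetrahedra.
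\end{proof}

A diagonal of a chamber has trivial stabilizer in $\Gamma_Q$, and a side has stabilizer of order $2$. So the link complement has $n$ red edges and
\begin{equation} \label{eq:count}
\sum_{i}(p_i-2)(p_{i+1}-2)+\sum_i\sum_{j\ne i-1,i,i+1}(p_i-1)(p_j-1)
\end{equation}
tetrahedra, with indices modulo $n$. By Lemma \ref{lem:rect}(b), this is also the total number of edges. These numbers agree with \cite[Section 5.4]{Tsa23}.

\subsection{Markov partitions for geodesic flows}

Applied to any filling collection, Corollary \ref{cor:flow} gives a Markov partition for the geodesic flow of any closed orientable hyperbolic orbifold. For a surface $\Sigma$, choose $c$ to cut it into $-2\chi(\Sigma)$ right-angled hexagons. Each hexagon contributes $18$ tetrahedra, so the flow graph has $-36\chi(\Sigma)$ vertices and $-108\chi(\Sigma)$ arrows, as in \cite[Section 6.2]{Tsa23}. The partition has at most $-36\chi(\Sigma)$ flow boxes. Cutting boxes across the flow gives any larger number, including the number $-108\chi(\Sigma)$ stated in \cite[Construction 1.3]{Tsa23}.

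\section{Geodesic flows II: Spheres with three cone points} \label{sec:triangles}

Now let $Q$ be a triangle, with $p_1\le p_2\le p_3$. Only the list of tetrahedra is missing from the proof of Theorem \ref{thm:genus0}.

We group the chambers into tiles, as below, and call a side of a tile a \emph{bar}. Let $uw$ be a bar whose ends have orders $p$ and $q$. Among the pairs $(i,j)$ with $1\le i\le p-2$ and $1\le j\le q-2$, we single out the \emph{admissible} ones.

\begin{description}
\item[Case 1] $(p_1,p_2,p_3)=(2,3,r)$, $r\ge7$. A tile is the equilateral triangle formed by the six chambers at a node of order $3$. The admissible pairs are $(1,k)$ and $(k,1)$ for $k\ge4$, and $(r-2,k)$ and $(k,r-2)$ for $k\le r-5$.
\item[Case 2] $p_1=2$, $p_2\ge4$. A tile is the rhombus formed by the four chambers at a node of order $2$. All pairs are admissible except $(1,1)$ and $(p-2,q-2)$.
\item[Case 3] $p_1\ge3$. A tile is a chamber, and all pairs are admissible.
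\end{description}

\begin{prop} \label{prop:triangles}
The tetrahedra are the quadruples $T_{uw}(i,j)$ for which $uw$ is a bar and $(i,j)$ is admissible.
\end{prop}

\begin{proof}
Reflection in the bar takes $T_{uw}(i,j)$ to $T_{wu}(j,i)$. Reversing all geodesics takes it to $T_{wu}(q-1-j,p-1-i)$, and exchanges top and bottom edges. Both operations preserve $\hD$ and the proposed list. We use these symmetries to check (1)--(3) of Lemma \ref{lem:criterion}, and then to show that the list is complete.

\emph{Condition (1).} By symmetry it is enough that the upper rays of $a_{i+1}$ and $b_j$ be disjoint. Put $\alpha=\pi/p$ and $\beta=\pi/q$, and let $d$ be the length of the bar. If the upper rays of $a_i$ and $b_j$ meet, then by the law of cosines the angle there has cosine
\[
f(i,j)=\sin i\alpha\,\sin j\beta\,\cosh d-\cos i\alpha\,\cos j\beta .
\]
The rays of $a_1$ and $b_1$ meet at an angle $\theta$, which in the three cases is $2\pi/3$, $\pi/2$, and at most $\pi/3$. This determines $\cosh d$, and gives:
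\[
\begin{array}{lll}
\text{Case 1:} & f(5,1)=\tfrac12+\cos2\alpha, & f(2,4)=(1+2\cos2\alpha)\cos2\alpha;\\[2pt]
\text{Case 2:} & f(3,1)=2\cos\alpha\cos\beta, & f(2,2)=1+\cos2\alpha+\cos2\beta;\\[2pt]
\text{Case 3:} & f(2,1)=2\cos\alpha\cos\theta+\cos\beta. &
\end{array}
\]
All five numbers are at least $1$, so the corresponding rays are disjoint. They stay disjoint when either index increases. For admissible $(i,j)$, the pair $(i+1,j)$ is at least one of the displayed pairs in each index.

\emph{Condition (2).} If it failed at $u$, three lines would bound a triangle with angle $\pi-\pi/p$. This triangle contains at least two chambers, and its other angles are at least $\pi/p_3$. Comparing areas gives
\[
2\Big(1-\frac1{p_1}-\frac1{p_2}-\frac1{p_3}\Big)\le\frac1p-\frac2{p_3},
\qquad\text{that is,}\qquad
2\Big(1-\frac1{p_1}-\frac1{p_2}\Big)\le\frac1p .
\]
In the three cases the left side is at least $\frac13,\frac12,\frac23$, while the right side is at most $\frac17,\frac14,\frac13$. This is a contradiction.

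\emph{Condition (3).} No line crosses the open bar, except for its perpendicular bisector $m$ in Case 1. There we may assume by symmetry that $i=1$. Then $W=a_2$ meets $m$ at the apex of the tile above the bar, so $m^+<W^+$.

\emph{Completeness.} Since $Y$ is a connected manifold, it suffices to show that every neighbour of a listed tetrahedron across a face is listed. By symmetry we need only consider the face $\{a_i,a_{i+1},b_j\}$ of $T_{uw}(i,j)$.

Put $s=4,2,1$ in the three cases. Then $a_s$ and $b_1$ meet at the end $w'$ of another bar $uw'$, and are consecutive there. Indeed, $w'$ is the mirror image of $w$ in $a_{s/2}$ in Cases 1 and 2, and the third corner of the chamber in Case 3. So a consecutive pair at $w'$ is the bottom edge of the listed tetrahedron $T_{uw}(s,1)$. Every end of a bar occurs as such a $w'$, and its stabilizer is transitive on the consecutive pairs there. Using reversal, we conclude:
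\begin{itemize}
\item[($*$)] every consecutive pair at an end of a bar is the top edge of a listed tetrahedron.
\end{itemize}

If $(i,j-1)$ is admissible, the neighbour is $T_{uw}(i,j-1)$. Otherwise one of the following holds.
\begin{itemize}
\item $(i,j)$ is $(s,1)$ or $(1,s)$. Then $a_i$ crosses $b_j$, so $a_i$ is the corner vertex of the face. By Lemma \ref{lem:rect}(c) the neighbour has top edge $a_ia_{i+1}$, and it is listed by ($*$).
\item $j=1$ and $i>s$. Let $q'$ be the order of $w'$. Relative to $uw'$, the geodesics $a_i$ and $b_1$ have indices $i-s$ and $q'-1$. The neighbour is $T_{uw'}(i-s,q'-2)$, which is listed.
\item We are in Case 1, with $j=r-2$ and $2\le i\le r-5$. Let $w''$ be the apex of the tile below the bar. Relative to $uw''$, the geodesics $a_i$ and $b_{r-2}$ have indices $i+2$ and $2$. The neighbour is $T_{uw''}(i+2,1)$, which is listed. \qedhere
\end{itemize}
\end{proof}

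This completes the proof of Theorem \ref{thm:genus0}.

The stabilizer of a bar in $\Gamma_Q$ has order $4$ in Case 1, where there are $4r-22$ admissible pairs, and order $2$ otherwise. So in the three cases the link complement has
\[
2r-11, \qquad (p_2-2)(p_3-2)-2, \qquad \sum_i(p_i-2)(p_{i+1}-2)
\]
tetrahedra. Every edge of $\hD$ lies in at least three tetrahedra, so it is a side edge of one. The red edges are therefore the consecutive pairs at ends of bars, and they form $1$, $2$ and $3$ orbits respectively. These numbers agree with \cite[Sections 5.1--5.3]{Tsa23}.

\section{Discussion and further questions} \label{sec:questions}

We have not compared our branched surfaces with Tsang's sector by sector, and the proofs do not depend on such a comparison. His surgery operations, and his general duality between veering branched surfaces and veering triangulations, have uses beyond geodesic flows. We neither use nor reprove them.

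Theorem \ref{thm:main} and Lemma \ref{lem:criterion} apply to every filling collection, but we have closed-form lists only when there are no triangular chambers or when the lines are the mirrors of a triangle group. How does $\Delta$ change when a geodesic is added to $\C$? Parlak and Segerman \cite{PS26} give an algorithm for this operation on general veering triangulations, and for geodesic flows one may hope for a direct description.

Tsang asks whether the triangulations in his two families are geometric. The lists above determine their gluing equations, and may help with that question.

Finally, Lemma \ref{lem:injective} uses only affine coordinates on the stable and unstable leaves through a point, while Lemma \ref{lem:exists} uses M\"obius geometry. Is there a substitute for Lemma \ref{lem:exists} for other Anosov flows?

\appendix

\section{Characterization of no perfect fits} \label{sec:npf}

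The orbit space of the geodesic flow on the universal cover of $T^1\HH$ is the universal cover of $\OO$. Its \emph{perfect fit rectangles}, the properly embedded product rectangles with one corner removed, are the lifts of the sets $(I\times J)\setminus\{(\xi,\xi)\}$, where $I$ and $J$ are nondegenerate closed arcs meeting only at a common endpoint $\xi$. The flow has \emph{no perfect fits relative to $\C$} if each such set meets $\C$.

\begin{thm} \label{thm:npf}
For $\Gamma$ and $\C$ as in the introduction, the following are equivalent.
\begin{enumerate}[label=(\alph*)]
\item Every oriented axis of $\Gamma$ is crossed from left to right by an element of $\C$.
\item $\C$ fills positively.
\item The geodesic flow has no perfect fits relative to $\C$.
\end{enumerate}
\end{thm}

For a surface group, the equivalence of (a) and (c) is \cite[Theorem A.2]{Tsa23}. For a full lift, (a) says that $c$ crosses every closed geodesic, that is, that $c$ is filling. The implication from (c) below is essentially Tsang's. For the converse he uses the Anosov closing lemma, which we replace by the pigeonhole principle.

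\begin{proof}
Clearly (b) implies (a), and (b) implies (c) by Lemma \ref{lem:K}.

Assume (c), and place a given oriented geodesic as the upward imaginary axis. At most two elements of $\C$ have an endpoint at $0$. So for small $\varepsilon$, an element of $\C$ in $[0,\varepsilon]\times[-\varepsilon,0]$ has $l^-<0<l^+$. This proves (b).

Assume (a), and suppose that no element of $\C$ crosses $\gamma$ from left to right. Equivalently, $\gamma$ never passes from the right side of an element of $\C$ to its left side. By (a), $\gamma$ is not one of the lines underlying $\C$. Passing to a subgroup of finite index, we may assume that $\Gamma$ is torsion-free and preserves orientation.

Take a round disc whose translates cover $\HH$. The lines cut it into finitely many pieces, so $\gamma$ meets infinitely many translates of one piece. In particular it passes through some translate $U$ and later through $gU$, for a hyperbolic $g\in\Gamma$. Whenever $U$ is to the right of some $l\in\C$, so is $gU$. By invariance of $\C$, whenever $g^kU$ is to the right of $l$, so is $g^{k+1}U$.

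By (a), some $l\in\C$ crosses the axis of $g$, oriented in the direction of translation, from left to right. For large $k$, this $l$ has $g^{-k}U$ on its right and $g^kU$ on its left. This is a contradiction.
\end{proof}

\end{document}
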